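\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Nov}[2]{\widehat{\ZZ #1}^{#2}}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Marked Polytopes and the Recognition of Surface Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that it is NP-hard to decide whether a closed hyperbolic three-manifold fibers over the circle, by constructing manifolds with prescribed fibered faces. We also determine which sets are Bieri--Neumann--Strebel invariants of free-by-cyclic groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed hyperbolic three-manifold; all our manifolds are orientable. By a theorem of Thurston \cite{Thu86}, the classes in $H^1(M;\ZZ)$ which come from fibrations over the circle fill the open cones over certain top-dimensional faces of a symmetric rational polytope. The theorem does not say which faces these are, or whether there are any.

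Given a triangulation of $M$, one can decide whether $M$ fibers using normal surface theory, see \cite{TW96,Sch01}. The question of the complexity of this \emph{surface bundle recognition problem} was raised by Schleimer \cite{Sch11}. Several problems about three-manifolds are known to be NP-hard, see e.g.\ \cite{AHT06,BDS17,Lac17}, but we know of no earlier lower bound for this one. We prove:

\begin{theorem}\label{thm:hard}
It is NP-hard to decide whether a triangulated closed three-manifold fibers over the circle. This remains true under the promise that the manifold is hyperbolic.
\end{theorem}

In particular, unless $\mathrm{NP}=\text{co-NP}$, failure to fiber does not admit certificates which can be checked in polynomial time.

The proof starts from an idea of Hensel and Kielak \cite{HK}. They study a three-manifold $M$ bounding a handlebody bundle $W$ by means of the epimorphism
\[ \pi_1(M)\longrightarrow \Gamma=\pi_1(W), \]
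and they use twists about meridians to make $M$ hyperbolic and to arrange that $H_1(M;\QQ)\cong H_1(\Gamma;\QQ)$. Every fibered class of $M$ then descends to a class of $\Gamma$ with finitely generated kernel. We use this mechanism to \emph{forbid} fibrations: we add generators and relators to $\Gamma$ which rule out any unwanted classes. The work lies in doing so in such a way that the remaining classes still fiber $M$. Besides Theorem~\ref{thm:hard}, this gives a converse to Thurston's theorem.

\begin{theorem}\label{thm:faces}
Let $B\subset\RR^n$ be a compact symmetric rational polytope of dimension $n$, and let $U$ be the union of the open cones over a symmetric family of top-dimensional faces of $B$. Suppose that some linear hyperplane misses the closures of these faces.

Then there are infinitely many closed hyperbolic three-manifolds $M$ with an isomorphism $H^1(M;\ZZ)\cong\ZZ^n$ under which the fibered classes are exactly the integral points of $U$. Moreover, all monodromies of $M$ extend to handlebodies.
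\end{theorem}

For example, every open rational polyhedral cone with pointed closure is, up to sign, the only fibered cone of a closed hyperbolic manifold. In rank two, Thurston \cite{Thu86} prescribed the norm together with its fibered faces. In higher rank, Cigna \cite{Cig} determined the norms of graph manifolds, where either all faces are fibered or none is. We stress that Theorem~\ref{thm:faces} is only a partial converse: the hypothesis on a hyperplane does not hold for all three-manifolds, and we are not able to remove it.

For free-by-cyclic groups we obtain a complete answer. A \emph{marked polytope} is a compact convex polytope $P$ with a chosen set of vertices. We write $U(P)$ for the set of linear functionals whose maximum on $P$ is attained at a marked vertex and nowhere else. Kielak \cite[Theorem 5.29]{Kie20} showed that the Bieri--Neumann--Strebel invariant $\Sigma(\Gamma)$ of a group $\Gamma=F_g\rtimes\ZZ$ with $g\geqslant2$ equals $U(P)$ for a marking of its $L^2$-torsion polytope $P$. This polytope has positive dimension, and $U(P)\cap-U(P)$ contains the class with kernel $F_g$. There are no further restrictions.

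\begin{theorem}\label{thm:groups}
Let $P\subset\RR^n$ be a marked rational polytope of positive dimension with $U(P)\cap-U(P)\neq\emptyset$. Then there is a word-hyperbolic free-by-cyclic group $\Gamma$ with $H_1(\Gamma;\ZZ)=\ZZ^n$ and $\Sigma(\Gamma)=U(P)$, whose $L^2$-torsion polytope is a translate of a positive multiple of $P$.
\end{theorem}

The closest earlier results concern two-generator one-relator groups \cite{Bro87,FT20}, where $n\leqslant 2$, and polynomially growing automorphisms \cite{CL16}, where $\Sigma(\Gamma)$ is the complement of finitely many hyperplanes.

\section{Fibered classes and Novikov rings}

Let $G$ be a finitely presented group and $\omega\colon G\to\RR$ a non-zero homomorphism. The \emph{Novikov ring} $\Nov G\omega$ consists of the formal sums $\sum n_gg$ in which, for every $a\in\RR$, only finitely many $g$ with $\omega(g)>a$ occur. The \emph{degree} of such a sum is the maximum of $\omega$ on its support.

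If $D$ is an invertible matrix over this ring and all entries of $D^{-1}E$ have negative degree, then $D+E$ is invertible, by the geometric series. In particular, an element whose only term of top degree is $\pm g$ is a unit, and its inverse has degree $-\omega(g)$.

We write Laurent polynomials in $y_1,\dots,y_n$ as $f=\sum_{h\in\ZZ^n}n_hy^h$. Given $\omega\colon\ZZ^n\to\RR$, we call $f$ \emph{$\omega$-monic} if $\omega$ attains its maximum on the support of $f$ at a single point, and the coefficient there is $\pm1$. Since the parts of top degree multiply, $f$ is a unit in the Novikov ring of $\ZZ^n$ if and only if it is $\omega$-monic.

By a theorem of Sikorav \cite{Sik87}, the invariant of Bieri, Neumann and Strebel is
\[ \Sigma(G)=\big\{\omega\neq0 \ \big|\ H_1\big(G;\Nov G\omega\big)=0\big\}. \]
Conventions in the literature differ by a sign, which does not affect our results. We will use the following facts.

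\begin{theorem}\label{thm:known}
Let $G$ be a finitely presented group.
\begin{enumerate}
\item The set $\Sigma(G)$ is open, and a non-zero integral class $\omega$ has finitely generated kernel if and only if $\pm\omega\in\Sigma(G)$. If $\omega\in\Sigma(G)$ factors through a quotient $Q$ of $G$, then $\omega\in\Sigma(Q)$.
\item If $G=\pi_1(M)$ for a closed irreducible three-manifold $M$, then $\Sigma(G)=-\Sigma(G)$, and the integral points of this set are the fibered classes.
\item If $G$ has a presentation with one more generator than relators, then every finitely generated kernel of an epimorphism $G\to\ZZ$ is free.
\end{enumerate}
\end{theorem}

The first two statements are from \cite{BNS87}, see Theorems A, B1 and E there. The third is due to Kochloukova \cite{Koc06}; for this formulation see the revised edition of \cite[Corollary 4.3.1]{Hil}.

A homomorphism $\lambda\colon G\to\ZZ^n$ will be called a \emph{labelling}. We also write $\lambda$ for the induced map from $\ZZ G$ to Laurent polynomials. The next lemma is standard.

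\begin{lemma}\label{lem:fox}
Fix a finite presentation of $G$, a class $\omega$ which factors through a labelling $\lambda$, and a generator $s$ with $\omega(s)\neq0$. Let $J_s$ be the matrix of Fox derivatives of the relators, with the column of $s$ deleted.
\begin{enumerate}
\item If some of the rows of $J_s$ form an invertible matrix over $\Nov G\omega$, then $\omega\in\Sigma(G)$.
\item If $\omega\in\Sigma(G)$, and a generator $x\neq s$ occurs in only one relator $r$, then $\lambda(\partial r/\partial x)$ is $\omega$-monic.
\item If $\omega\in\Sigma(G)$ and $J_s$ is square, then $\det\lambda(J_s)$ is $\omega$-monic.
\end{enumerate}
\end{lemma}
\begin{proof}
As $s-1$ is a unit, a $1$-cycle of the presentation complex with Novikov coefficients is determined by its coordinates other than $s$, and these can be arbitrary. Thus $\omega\in\Sigma(G)$ if and only if the rows of $J_s$ span the whole free module, which gives (1). If they do, then the same holds for $\lambda(J_s)$ over the Novikov ring of $\ZZ^n$. The polynomials in (2) and (3) are then units of that ring.
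\end{proof}

\section{Three-manifolds from polynomials}\label{sec:construction}

Fix Laurent polynomials $f_1,\dots,f_k$ in $y_1,\dots,y_n$ with non-negative coefficients. We write
\[ f_i=y^{h_{i1}}+\dots+y^{h_{im_i}}, \]
with repetitions, and assume that $m_i\geqslant3$. The construction has a \emph{closed} and a \emph{cusped} version, which we describe together.

Attach $1$-handles $y_1,\dots,y_n,x_1,\dots,x_k$ to a ball, and use the same letters for the corresponding free generators. Label $y_j$ by the $j$-th basis vector of $\ZZ^n$, and label each $x_i$ by $0$. In the closed version let $A=\emptyset$. In the cusped version let $A$ be an open annulus in the boundary which runs once over $y_1$ and over no other handle.

Let $\alpha_i$ be the belt circle of $x_i$. Choose words $w_{il}$ in $y_1,\dots,y_n$ with label $h_{il}$, and draw closed curves $\beta_i$ on the boundary, away from $A$, which spell
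\[ \prod_{l=1}^{m_i}w_{il}\,x_i\,w_{il}^{-1}. \]
We let the strands run parallel along the handles and cross transversely on the ball. Now attach further \emph{small handles} to the ball, each inside its own small disk and each with label $0$:
\begin{enumerate}[a)]
\item one at every crossing, over which we lead one of the two strands;
\item one on every arc of $\beta_i\setminus\alpha_i$, over which we lead that arc;
\item one spare handle, away from all the curves.
\end{enumerate}
Let $V'$ be the resulting handlebody, and let $V\subset V'$ be obtained by omitting the handles $x_i$. Put
\[ S=\partial V'\setminus A,\qquad R=\partial V\setminus A, \]
and let $c\subset R$ be the curve cutting off the spare handle.

The curves $\beta_i$ are now simple and disjoint. Each $\beta_i$ meets $\alpha_i$ in $m_i$ points, all of the same sign, and misses the other $\alpha_j$. The belt circle of a handle of type b) crosses its arc once and meets nothing else. Since $S\setminus\bigcup\alpha_i$ is connected, it follows that $S\setminus\bigcup(\alpha_i\cup\beta_i)$ is connected too.

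Let $Y$ be obtained from $S\times[0,1]$ by attaching $2$-handles along the curves $\alpha_i\times\{0\}$ and $\beta_i\times\{1\}$. Its lower boundary is $R$, and its upper boundary is a connected surface $R_+$. Equivalently, $Y$ is built from $R\times[0,1]$ by attaching the $1$-handles $x_i$ and then $2$-handles along the $\beta_i$. So
\[ \pi_1(Y)=\langle\pi_1(R),x_1,\dots,x_k\mid r_1,\dots,r_k\rangle, \]
where $x_i$ occurs only in $r_i$. The labels define an epimorphism $\lambda\colon\pi_1(Y)\to\ZZ^n$, and $\lambda(\partial r_i/\partial x_i)=f_i$ up to multiplication by a monomial.

We choose the gluing map following \cite[Section 4]{HK}. Let $\varphi_0$ be the homeomorphism of $V$ which twists once about the belt disk of every handle $y_j$ not meeting $A$, and which turns every small handle by $180^\circ$. It fixes $A$ and $c$. Let $\theta$ be any product of Dehn twists about curves which are null-homologous in $R$, and put $\varphi=\theta\varphi_0\colon R\to R$. We define $M_\varphi$ by doubling $Y$ along $R_+$ and then gluing the two copies of $R$ by $\varphi$. In the cusped version, $\partial M_\varphi$ consists of two tori.

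Take a base point in $S$ away from the curves and fixed by $\varphi$, lying on $\partial S$ in the cusped version, and let $t$ be the vertical loop through it. Folding the double onto $Y$ gives an epimorphism
\begin{equation}\label{eq:fold}
\pi_1(M_\varphi)\longrightarrow \Gamma_\varphi=\big\langle\pi_1(R)\rtimes_\varphi\langle t\rangle,\ x_1,\dots,x_k\ \big|\ r_1,\dots,r_k\big\rangle .
\end{equation}
As $\varphi$ preserves labels, $\lambda$ extends to an epimorphism $\Gamma_\varphi\to\ZZ^n\oplus\ZZ$ with $t\mapsto(0,1)$.

\begin{proposition}\label{prop:classes}
The map $\lambda$ identifies $H_1(M_\varphi;\ZZ)$ modulo torsion with $\ZZ^n\oplus\ZZ$. Write cohomology classes accordingly as pairs $(\omega,\tau)$. There is a constant $K$, depending on $M_\varphi$, such that the following hold.
\begin{enumerate}[i)]
\item If $(\omega,\tau)\in\Sigma(\pi_1(M_\varphi))$, then every $f_i$ is $\omega$-monic.
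\item If every $f_i$ is both $\omega$-monic and $(-\omega)$-monic, and $\tau>K\|\omega\|$, then $(\omega,\tau)\in\Sigma(\pi_1(M_\varphi))$.
\end{enumerate}
\end{proposition}

Part ii) is an algebraic counterpart of the relation between extremal generators of sutured Floer homology and depth-one foliations, compare \cite{Alt14}.

\begin{proof}
The algebraic intersection matrix of the $\alpha_i$ and $\beta_j$ is non-singular. Hence $R$ and $R_+$ include into $Y$ by rational homology equivalences, and
\[ H_1(M_\varphi;\QQ)=\coker\big(\varphi_*-1\colon H_1(R;\QQ)\to H_1(R;\QQ)\big)\oplus\QQ t. \]
The map $\theta$ acts trivially on $H_1(R;\QQ)$. The map $\varphi_0$ acts by $-1$ on both classes of each small handle, and by a transvection on each twisted handle. Thus the image of $\varphi_*-1$ is spanned by the classes of the small handles and the belt circles of the twisted handles. The cokernel has basis $y_1,\dots,y_n$, which proves the first statement.

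It follows that every class factors through \eqref{eq:fold}. Now i) is a consequence of Theorem~\ref{thm:known}(1) and Lemma~\ref{lem:fox}(2), applied to $\Gamma_\varphi$.

For ii), we build the second copy of $Y$ on top of $R_+$ by attaching $1$-handles $x_i'$ with belt circles $\beta_i$, followed by $2$-handles along the $\alpha_i$. Let $u_1,\dots,u_p$ generate $\pi_1(R)$. Then $\pi_1(M_\varphi)$ has generators $x_i,x_i',u_j,t$, and among its relators are
\[ r_i,\qquad r_i',\qquad t\,u_j\,t^{-1}v_j^{-1}. \]
Here $r_i'$ and $v_j$ are words not involving $t$, and the only primed generator in $r_i'$ is $x_i'$.

The terms of $\partial r_i/\partial x_i$, and also those of $\partial r_i'/\partial x_i'$, correspond to the points of $\alpha_i\cap\beta_i$ and share a common sign. In the $\ZZ^n$-cover of $S$, a lift $\tilde\beta_i$ meets the translate of a lift $\tilde\alpha_i$ by $h$ as often as $\tilde\alpha_i$ meets the translate of $\tilde\beta_i$ by $-h$. So, up to translation, the labels of the terms are the $h_{il}$ in the first derivative and the $-h_{il}$ in the second. By our hypothesis, each of the two derivatives has a single term of top degree, and hence is a unit of the Novikov ring.

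With the column of $t$ deleted, the Fox matrix of the listed relators is
\[ \begin{pmatrix}D&E_1\\E_2&tI+E_3\end{pmatrix}, \]
where $D$ is a lower triangular $2k\times2k$ matrix with these units on the diagonal. No term of $D,E_1,E_2,E_3$ involves $t$. There is therefore a constant $L$, independent of $(\omega,\tau)$, such that all these terms have degree between $-L\|\omega\|$ and $L\|\omega\|$.

An entry of $D^{-1}$ is a sum of products of at most $4k-1$ factors, each an entry of $D$ or the inverse of a diagonal entry. So the entries of $E_3-E_2D^{-1}E_1$ have degree at most $(4k+1)L\|\omega\|$. If $\tau$ exceeds this number, then the Schur complement $tI+E_3-E_2D^{-1}E_1$ is invertible, and Lemma~\ref{lem:fox}(1) applies.
\end{proof}

\section{The manifolds are hyperbolic}

We keep the notation of the last section, and write $d$ for the distance in the curve graph of $R$. Our goal is the following criterion.

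\begin{proposition}\label{prop:hyperbolic}
If $d(c,\theta(c))\geqslant5$, then the interior of $M_\varphi$ has a complete hyperbolic metric of finite volume.
\end{proposition}

We first study the piece $Y$.

\begin{lemma}\label{lem:malnormal}
The manifold $Y$ is irreducible, and $\pi_1(Y)$ contains no copy of $\ZZ^2$. Each of $\pi_1(R)$ and $\pi_1(R_+)$ embeds in $\pi_1(Y)$ as a malnormal subgroup.
\end{lemma}
\begin{proof}
Let $S_i\subset S$ be a regular neighbourhood of $\alpha_i\cup\beta_i$, and let $C$ be the closure of the complement of the $S_i$. Then $C$ is connected and contains the spare handle. Let $Y_i$ be $S_i\times[0,1]$ together with its two $2$-handles, and let $R_i=R\cap Y_i$.

The surface $R_i$ consists of two disks joined by $m=m_i$ bands, one for each arc of $\beta_i$. Hence $\pi_1(R_i)$ has a basis $b_1,\dots,b_{m-1}$ for which
\[ \pi_1(Y_i)=\langle x,b_1,\dots,b_{m-1}\mid x\,b_1x\,b_2x\cdots b_{m-1}x\rangle . \]
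The relator is primitive, so $Y_i$ is a handlebody, and $\pi_1(Y_i)$ has basis $x,b_1,\dots,b_{m-2}$. The image of $\pi_1(R_i)$ is generated by
\[ b_1,\ \dots,\ b_{m-2},\ \ x^2b_1x\cdots b_{m-2}x. \]
Consider the wedge of loops spelling these words at a vertex $o$. This graph is folded, so $\pi_1(R_i)$ embeds.

If the image were not malnormal, some non-trivial cyclically reduced word could be read along closed paths starting at two different vertices. The two paths would be at different vertices at all times. The vertices other than $o$ have valence two, and no two of them have the same pair of outgoing letters. So at every moment one of the paths is at $o$. On the other hand, at least one path runs through the long loop, and since $m\geqslant3$ it crosses an $x$-edge with neither end at $o$. The other path would then cross an $x$-loop at $o$, and there is no such loop. Hence $\pi_1(R_i)$ is malnormal in $\pi_1(Y_i)$.

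Now $Y$ is obtained by gluing the handlebodies $Y_i$ and $C\times[0,1]$ along vertical annuli. These are incompressible, as $\chi(R_i)$ and $\chi(C)$ are negative. So $Y$ is irreducible. Let $\mathcal T$ be the associated Bass--Serre tree. The boundary subgroups of $\pi_1(C)$ form a malnormal family, and so no non-trivial element fixes a line in $\mathcal T$ pointwise. Since the vertex groups are free, there is no copy of $\ZZ^2$.

The induced splitting of $\pi_1(R)$ has the same underlying graph and the same edge groups. By normal forms $\pi_1(R)$ embeds, and its tree is a subtree $\mathcal T'\subset\mathcal T$. The translates of $\mathcal T'$ correspond to the cosets of $\pi_1(R)$, and every edge lies in exactly one translate. Suppose that $g\neq1$ preserves two translates. It then fixes their common vertex, or the bridge between them. In either case $g$ fixes a vertex and preserves two translates passing through it. This contradicts malnormality in the vertex group.

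Exchanging the roles of the $\alpha_i$ and the $\beta_i$ gives the statement for $R_+$.
\end{proof}

\begin{lemma}\label{lem:window}
There is an essential non-peripheral simple closed curve $\delta\subset R$ such that every closed curve in $R$ which is homotopic in $Y$ into $R_+$ can be homotoped in $R$ to miss $\delta$.
\end{lemma}
\begin{proof}
By the characteristic submanifold theory \cite{JS79,Joh79} of the pair $(Y,R\cup R_+)$, there is an incompressible subsurface $Z\subset R$ such that an essential closed curve in $R$ is homotopic into $R_+$ if and only if it is homotopic in $R$ into $Z$.

The curve $c$ has this property. The belt circle of a handle of type b) on $\beta_i$ does not. Indeed, the intersection number with $\beta_i$ defines a homomorphism $H_1(Y;\ZZ)\to\ZZ/m_i$ which vanishes on $R_+$, but not on that circle. Thus $Z$ has a non-peripheral boundary curve, which we take as $\delta$.
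\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyperbolic}]
We have $d(c,\delta)\leqslant1$ and $\varphi(c)=\theta(c)$. Hence $d(\delta,\varphi(\delta))\geqslant3$, and the curves $\delta$ and $\varphi(\delta)$ fill $R$.

By Lemma~\ref{lem:malnormal}, the manifold $M_\varphi$ is Haken and its fundamental group contains a non-abelian free group. By Thurston's hyperbolisation theorem \cite{Thu82}, it suffices to show that every subgroup $H\cong\ZZ^2$ is peripheral.

Let $H$ act on the Bass--Serre tree dual to $R\cup R_+$. It fixes no vertex, so it translates along a line $\ell$, and some $g\in H\setminus\{1\}$ fixes $\ell$ pointwise. The tree has two kinds of edges, and by malnormality $g$ fixes at most one edge of each kind at any vertex. Therefore the kinds alternate along $\ell$, and $\ell$ is the whole fixed set of $g$.

In particular, $g$ is represented by a closed curve in $R$ which is homotopic into $R_+$ on either side. By Lemma~\ref{lem:window} this curve can be homotoped off each of two curves which fill $R$, and so it is peripheral. This is impossible in the closed version. In the cusped version, $g$ lies in a peripheral subgroup $\Pi\cong\ZZ^2$. This group preserves $\ell$ and contains a translation of length two. Every element of $H$ is thus the product of an element of $\Pi$ with an element of an edge group which commutes with $g$. The latter is a power of the boundary curve, and so $H\leqslant\Pi$.
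\end{proof}

\section{Prescribing the fibered classes}

We can now prove the two theorems on three-manifolds. The first uses the closed version of the construction, and the second uses the cusped one.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The following problem is NP-complete by a theorem of Lov\'asz \cite{Lov73}: given $k$ three-element subsets of $\{1,\dots,n\}$, decide whether $\{1,\dots,n\}$ can be coloured with two colours so that none of the subsets is monochromatic.

To a subset $\{i,j,l\}$ we associate the polynomial
\[ (1+y_i)(1+y_j)(1+y_l)+1+y_iy_jy_l. \]
Its support is the vertex set of a cube. Two opposite vertices have coefficient $2$, and the other six have coefficient $1$. So it is $\omega$-monic if and only if $\omega(y_i),\omega(y_j),\omega(y_l)$ are non-zero and not all of the same sign. This condition is unchanged under $\omega\mapsto-\omega$.

Apply the closed construction to these $k$ polynomials, with a map $\theta$ as in Proposition~\ref{prop:hyperbolic}. If $M_\varphi$ has a fibered class $(\omega,\tau)$, then by Proposition~\ref{prop:classes}\,i) the signs of the $\omega(y_j)$ give a valid colouring. Conversely, a valid colouring defines a class $\omega$ with $\omega(y_j)=\pm1$, and by part ii) and Theorem~\ref{thm:known}(2) the class $(\omega,\tau)$ is fibered for large integers $\tau$. Thus $M_\varphi$ fibers if and only if there is a valid colouring.

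It remains to choose $\theta$ and to triangulate $M_\varphi$ in polynomial time. The words $w_{il}$ can be taken of length at most three. Drawing the $\beta_i$ as chords between the feet of the handles produces $O(k^2)$ crossings, so $R$ has genus $g=O(n+k^2)$.

Gadre and Tsai \cite{GT11} give an absolute integer constant $E$ such that every pseudo-Anosov map $\psi$ of $R$ has stable translation length at least $1/(Eg^2)$ in the curve graph. Consequently $d(c,\psi^j(c))\geqslant j/(Eg^2)$ for all $j\geqslant 0$. Take a standard chain of $2g$ curves running through the handles of $V$, and let $\eta$ be the product of the twists about them, with alternating signs. By Penner's construction \cite{Pen88}, $\eta$ is pseudo-Anosov. So the separating curves $c$ and $\eta^{3Eg^2}(c)$ fill $R$, and by the same construction
\[ \psi=T_c\ \eta^{3Eg^2}\,T_c^{-1}\,\eta^{-3Eg^2} \]
is pseudo-Anosov. It is a product of two twists about null-homologous curves, and $\theta=\psi^{5Eg^2}$ satisfies the hypothesis of Proposition~\ref{prop:hyperbolic}.

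The half-turn of a small handle is a product of six Dehn twists. We have therefore written $\varphi$ as a product of polynomially many twists about curves which lie in the $1$-skeleton of a triangulation of $R$ of polynomial size. Each twist is realised by a triangulated copy of $R\times[0,1]$ of polynomial size, in which an annulus is sheared one edge at a time. Our drawing also yields a triangulation of $Y$ of polynomial size. Stacking these blocks with two copies of $Y$ triangulates $M_\varphi$, and all of the steps take polynomial time.
\end{proof}

For the second theorem we need a gluing map which extends over $V$.

\begin{lemma}\label{lem:twists}
In the cusped version, there is a product $\theta$ of twists about curves in $R$ bounding separating disks in $V$ such that $d(c,\theta(c))\geqslant5$.
\end{lemma}
\begin{proof}
We claim that every essential non-peripheral simple closed curve $\gamma\subset R$ crosses one of these curves. There are at least four small handles, each cut off by such a curve, and we may assume that $\gamma$ crosses none of those. We can then remove two small handles so that $\gamma$ is non-peripheral in the remaining surface $R'$. Any curve in $R'$ which cobounds a pair of pants with the two new boundary circles bounds a separating disk in $V$, namely a band sum. The set of these curves is invariant under the pure mapping class group of $R'$, which contains pseudo-Anosov maps. Hence one of them crosses $\gamma$, as claimed.

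The group generated by the twists is therefore infinite and preserves no multicurve. By Ivanov \cite{Iva92} it contains a pseudo-Anosov map, and by Masur--Minsky \cite{MM99} a large power of this map moves $c$ far enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
After a perturbation the hyperplane is rational, and after an integral change of basis it is given by $\omega(y_1)=0$. There is then $\varepsilon>0$ with $|\omega(y_1)|\geqslant\varepsilon\|\omega\|$ on $U$.

Let $P$ be a multiple of the polar dual of $B$ with integral vertices, and mark the vertices dual to the chosen faces. Put
\[ f=3+\sum_{v\text{ marked}}y^v+2\sum_{v\text{ unmarked}}y^v. \]
Then $f$ is $\omega$-monic if and only if $\omega\in U$. Apply the cusped construction to the single polynomial $f$, with $\theta$ as in Lemma~\ref{lem:twists}. The curves in that lemma are null-homologous in $R$, since $A$ lies on one side of each of them. The map $\varphi$ extends over $V$ and fixes $A$, and $M_\varphi$ is hyperbolic.

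Let $W$ be obtained from $(V\cup_RY)\times[0,1]$ by gluing the two copies of $V$ by $\varphi$. Up to homotopy, $W$ is the handlebody bundle with monodromy $\varphi$, with a $1$-cell $x$ and a $2$-cell $r$ attached. Its boundary is $M_\varphi\cup(A\times S^1)$. We regard $A\times S^1$ as $T^2\times[0,1]$, and attach to it the product of a solid torus with $[0,1]$, so as to kill $t\,y_1^{-N}$. Call the result $W_N$. Then $\chi(W_N)=0$, and $M_N=\partial W_N$ is a Dehn filling of both cusps of $M_\varphi$. By the hyperbolic Dehn surgery theorem \cite{Thu82}, the manifolds $M_N$ are hyperbolic for large $N$, and infinitely many of them are distinct.

Extend $y_1,\dots,y_n$ to a basis $y_1,\dots,y_g$ of $\pi_1(V)$. The inclusion of the boundary induces an epimorphism from $\pi_1(M_N)$ onto
\[ \Gamma=\pi_1(W_N)=\big\langle y_1,\dots,y_g,t,x\ \big|\ t=y_1^N,\ \ ty_jt^{-1}=\varphi_*(y_j)\ (j\geqslant2),\ \ r\big\rangle . \]
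Here we have omitted the redundant relation $ty_1t^{-1}=y_1$. Both filling slopes have the label of $t\,y_1^{-N}$, so Proposition~\ref{prop:classes} gives
\[ H^1(M_N;\ZZ)=H^1(\Gamma;\ZZ)=\ZZ^n. \]
A class $\omega$ on $M_N$ restricts to $(\omega,N\omega(y_1))$ on $M_\varphi$.

If $\omega\in\Sigma(\pi_1(M_N))$, then $\omega\in\Sigma(\Gamma)$, and Lemma~\ref{lem:fox}(2) shows that $\omega\in U$. Conversely, take $N>K/\varepsilon$, and let $\omega\in U$ with $\omega(y_1)>0$. Since $U=-U$, Proposition~\ref{prop:classes}\,ii) applies to $(\omega,N\omega(y_1))$, and passing to the quotient gives $\omega\in\Sigma(\pi_1(M_N))$. By Theorem~\ref{thm:known}(2) we conclude that $\Sigma(\pi_1(M_N))=U$, and that the fibered classes are as stated.

\smallskip
It remains to extend the monodromies. Let $\omega$ be a primitive fibered class, with fiber $F$ of genus $h$, and let $Q$ be the kernel of $\omega$ in $\Gamma$. Then $\pi_1(F)$ surjects onto $Q$, and so $Q$ is free by Theorem~\ref{thm:known}(3). We compute its rank as in Casson--Gordon \cite{CG83}.

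Consider homology with coefficients in the field of rational functions over $\QQ$, twisted by $\omega$. It vanishes for $M_N$, and it vanishes for $W_N$ in degrees $0$ and $1$. By duality it vanishes for $W_N$ in degrees $3$ and $4$, and hence also in degree $2$, as $\chi(W_N)=0$. So the infinite cyclic cover of $W_N$ has finite-dimensional rational homology. By Milnor \cite{Mil68}, it satisfies rational Poincar\'e duality like a three-manifold with boundary $F$. The image of $H_1(F;\QQ)$ in $H_1(Q;\QQ)$ therefore has dimension $h$, and $Q$ has rank $h$.

We finish as in \cite[Section 3]{HK}. By the co-rank theorem \cite[Lemma 2.2]{LR02}, an epimorphism from $\pi_1(F)$ onto a free group of rank $h$ is induced by a handlebody with boundary $F$. The kernel of $\pi_1(F)\to Q$ is normal in $\pi_1(M_N)$. It is thus preserved by the monodromy, which consequently extends over this handlebody.
\end{proof}

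\section{Free-by-cyclic groups with a given polytope}

In the last section one generator, $t$, dominated the Fox matrix for all fibered classes at once, up to sign. This is the source of the hypothesis on a hyperplane. For groups we can let every vertex of the polytope have a dominant generator of its own. The invertibility criterion we use is close to the minimum condition of Kielak--Kropholler--Wilkes \cite{KKW22}, and hyperbolicity comes from padding the relators as in Rips' construction \cite{Rip82}.

We need the following description of the $L^2$-torsion polytope of a free-by-cyclic group $\Gamma$, see \cite{FL17,Kie20}. The ring $\ZZ\Gamma$ embeds in the Linnell skew field, and for each class $\omega$ the degree extends to this field, so that $\deg(ab)=\deg a+\deg b$ and $\deg(a+b)\leqslant\max(\deg a,\deg b)$. Given a finite aspherical presentation, the support function of a suitable translate of the polytope is
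\begin{equation}\label{eq:support}
\omega\longmapsto\deg\det J_s-\deg(s-1),
\end{equation}
where $\det$ is the Dieudonn\'e determinant and $s$ is any generator which is non-trivial in $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Translate $P$ so that $0$ lies in its relative interior, and let $H$ be the group of integral points in its span. After scaling, $P$ has integral vertices $v_1,\dots,v_m$ and contains a basis of $H$. Extend the list of vertices to a list $v_1,\dots,v_q$ of points of $P\cap H$ which generates $H$ and ends with $v_{q-1}=v_q=0$. Take generators $t_1,\dots,t_q$ with labels $v_1,\dots,v_q$, and generators $s_1,\dots,s_e$ whose labels form a basis of a complement of $H$ in $\ZZ^n$.

Choose words $u_1,\dots,u_{q-1}$ in the $t_j$ whose images in $\ZZ^q$ generate the kernel of $\ZZ^q\to H$. Choose $p\geqslant2$ so that the labels of all their prefixes lie in $(p-1)P$. Let $\epsilon_j=1$ if $v_j$ is marked, and $\epsilon_j=2$ otherwise. For a large integer $L$, set
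\[ z_i=\prod_{l=iL+1}^{(i+1)L}[t_{q-1}^l,t_q^l], \]
where $[a,b]=aba^{-1}b^{-1}$. We define $\Gamma$ by the relators
\begin{align*}
r_i&=z_i\,u_i\prod_{j=1}^m[t_j^p,t_{j+i}]^{\epsilon_j} &&(1\leqslant i\leqslant q-1),\\
r_i'&=z_{q+i}\prod_{j=1}^m[t_j^p,s_i] &&(1\leqslant i\leqslant e),
\end{align*}
with the index $j+i$ taken modulo $q$. There is one more generator than there are relators, and the labelling identifies $H_1(\Gamma;\ZZ)$ with $\ZZ^n$.

As $L\to\infty$, the relators have length of order $L^2$, and the pieces have length $O(L)$. So for large $L$ the cyclically reduced relators satisfy the condition $C'(1/6)$ and are not proper powers. Hence $\Gamma$ is word-hyperbolic and the presentation is aspherical.

Suppose that $\omega$ attains its maximum on $P$ only at the vertex $v_j$, and put $\mu=\omega(v_j)>0$. We examine $J_{t_j}$ using the formula
\[ \partial[a,b]=(1-aba^{-1})\,\partial a+(a-[a,b])\,\partial b. \]
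Each of the factors $z_i$, $u_i$ and $[\,\cdot\,,\cdot\,]$ is preceded in its relator by a word of label $0$. A commutator $[t_l^p,t_{l+i}]$ contributes terms with labels $pv_l$ and $0$ to the column of $t_{l+i}$. To the column of $t_l$ it contributes terms with labels $av_l$ and $av_l+v_{l+i}$, where $0\leqslant a<p$. If $l\neq j$, all these terms have degree less than $p\mu$. So do the terms coming from $z_i$ and $u_i$.

The column of $t_j$ has been deleted. In the row of $r_i$, therefore, exactly $\epsilon_j$ terms have degree $p\mu$, and all others have smaller degree. These terms are positive, have label $pv_j$, and lie in the column of $t_{j+i}$. As $i$ varies, $t_{j+i}$ runs once through the generators $t_l\neq t_j$. Finally, the column of $s_i$ has a single non-zero entry, in the row of $r_i'$. That entry has a single term of top degree, with label $pv_j$.

Thus $J_{t_j}$ is block triangular. After reordering the columns, its diagonal entries have degree $p\mu$, and within the diagonal blocks all other entries have smaller degree. We draw three conclusions, writing $\kappa=p(q-1+e)-1$.

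First, if $v_j$ is marked, then $J_{t_j}$ is invertible over the Novikov ring. By Lemma~\ref{lem:fox}(1) we get $U(P)\subseteq\Sigma(\Gamma)$. The non-empty open cone $U(P)\cap-U(P)$ contains an integral class, and so $\Gamma$ is free-by-cyclic by Theorem~\ref{thm:known}(1) and (3).

Second, Gaussian elimination over the Linnell skew field within the diagonal blocks does not change the degrees of the diagonal entries. Hence \eqref{eq:support} takes the value $\kappa\mu$ at $\omega$. The classes considered are dense, so the $L^2$-torsion polytope is a translate of $\kappa P$.

Third, consider the rational function
\[ \Delta=\det\lambda(J_s)\big/\lambda(s-1), \]
where $s$ is a generator with non-zero label. By the fundamental formula of Fox calculus, it is independent of $s$ up to sign. Its part of top degree with respect to $\omega$, that is, the quotient of those of the numerator and the denominator, is
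\[ \pm\,\epsilon_j^{\,q-1}\,y^{\kappa v_j}. \]
Now let $\omega_0\in\Sigma(\Gamma)$ be arbitrary. By Lemma~\ref{lem:fox}(3), the part of top degree of $\Delta$ is one and the same monomial, with coefficient $\pm1$, for all $\omega$ near $\omega_0$. So a neighbourhood of $\omega_0$ meets the open normal cone of only one vertex, and this vertex is marked. As the closed normal cones cover the space, $\omega_0$ lies in that open cone. This shows that $\Sigma(\Gamma)\subseteq U(P)$, and completes the proof.
\end{proof}

\end{document}
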